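\documentclass[12pt]{amsproc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\def\AA{{\mathbb A}}
\def\FF{{\mathbb F}}
\def\GG{{\mathbb G}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\Acal{{\mathcal A}}
\def\Lcal{{\mathcal L}}
\def\Mcal{{\mathcal M}}
\def\Ncal{{\mathcal N}}
\def\Ocal{{\mathcal O}}
\def\Scal{{\mathcal S}}
\def\MdN{{\mathcal M}_d^N}
\def\Xt{\widetilde{X}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
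\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\begin{document}

\title[Singularities of the moduli space of endomorphisms]{Automorphism loci and singularities for the moduli space of endomorphisms of $\PP^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\MdN$ be the moduli space of degree $d$ endomorphisms of $\PP^N$ over an algebraically closed field of any characteristic. We find the exact dimension of the locus of maps with non-trivial automorphism group scheme, and we prove that this locus is the singular locus of $\MdN$ whenever $(N,d)\neq(1,2)$. Miasnikov, Stout and Williams proved this for $N=1$ in characteristic $0$. Next, we study the singularities themselves. In characteristic $0$ they are terminal, except on $\Mcal_3^1$, where they are canonical. In characteristic $p$ and for $N\geq2$, the space $\MdN$ is Cohen--Macaulay exactly when $p\nmid d(d-1)(N+1)!$. We also compute the Picard and class groups of $\MdN$ and of its stable and semistable completions.
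\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{intro}

Throughout, $k$ is an algebraically closed field of characteristic $p\geq0$. We fix integers $N\geq1$ and $d\geq2$ and put
\[
n=N+1,\qquad D=\binom{N+d}{d},\qquad q=D-n.
\]
In homogeneous coordinates $x_0,\dots,x_N$, an endomorphism of $\PP^N$ of degree $d$ is written
\[
\phi=[F_0:\cdots:F_N],
\]
where the $F_i$ are forms of degree $d$ without a common zero in $\PP^N$. We call $F=(F_0,\dots,F_N)$ a {\it lift} of $\phi$. All $n$-tuples of forms of degree $d$ make up a vector space $W$ of dimension $nD$, on which $\GL_n$ acts by $F^g=g^{-1}\circ F\circ g$. The tuples with a common zero are cut out by the Macaulay resultant $\Res$. This polynomial is irreducible over every field and satisfies
\begin{equation}\label{resweight}
\Res(F^g)=\det(g)^{d^N(d-1)}\Res(F)
\end{equation}
(see \cite{Jou}).

\begin{dfn}
The space of endomorphisms is the smooth affine variety $\End_d^N=\PP(W)-V(\Res)$. Its quotient by conjugation,
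\[
\pi:\End_d^N\to\MdN=\Spec k[\End_d^N]^{\PGL_n},
\]
is the {\it moduli space of endomorphisms of degree $d$ of $\PP^N$}.
\end{dfn}

This quotient is geometric, by work of Silverman \cite{Sil} for $N=1$ and of Petsche, Szpiro and Tepper \cite{PST} and Levy \cite{Levy} in general. It is a normal affine variety of dimension $nq$.

\begin{dfn}
We write $\Aut(\phi)$ for the scheme-theoretic stabilizer of $\phi$ in $\PGL_n$. The {\it automorphism loci} are
\[
A=\{\phi\in\End_d^N\mid \Aut(\phi)\neq1\},\qquad \Acal=\pi(A).
\]
The singular locus of $\MdN$ is denoted by $\Scal$.
\end{dfn}

In characteristic $0$ the scheme $\Aut(\phi)$ is the usual finite group of automorphisms. In characteristic $p$ it can be non-trivial while its group of points $\Aut(\phi)(k)$ is trivial.

Let us recall what is known. The closest earlier work is the paper \cite{MSW} of Miasnikov, Stout and Williams, which treats $N=1$ in characteristic $0$. Starting from the list of finite subgroups of $\PGL_2$, they show that $\Acal$ has codimension $d-1$ and that $\Acal=\Scal$ for $d>2$, and they compute the Picard and class groups. Degree $2$ is a true exception, since $\Mcal_2^1\cong\AA^2$ \cite{Sil}. There are explicit descriptions of the automorphism loci on $\PP^1$ in degrees $3$ and $4$ \cite{West,GHJSX}. In positive characteristic, Cai, Hutz, Mayer and Weinreich \cite{CHMW} realize every finite subgroup of $\PGL_2(\overline{\FF}_p)$ as an automorphism group and describe the automorphism locus in $\Mcal_2^1$. They observe that this locus need not be closed unless group schemes are used. For $N\geq2$, Levy \cite{Levy} showed that a general map has no non-trivial automorphism, and de Faria and Hutz \cite{dFH} construct maps with prescribed symmetries. We know of no earlier determination of $\dim\Acal$ or of $\Scal$ for $N\geq2$, nor for $N=1$ and general $d$ in positive characteristic.

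Our results cover all dimensions and all characteristics. Let
\[
\omega_N(d)=\sum_{\substack{1\leq j\leq d\\ j\text{ odd}}}\binom{N-1+d-j}{N-1}
\]
be the number of monomials of degree $d$ in which $x_0$ has odd exponent. In Section~\ref{codim} we prove the following formula.

\begin{thm*}
The automorphism locus $\Acal\subset\MdN$ is closed of codimension
\[
c(N,d)=q+(N-1)\bigl(\omega_N(d)-1\bigr).
\]
If $N\geq2$ and $p\neq2$, then $\Acal$ has exactly one component of largest dimension, and its general member commutes with a reflection of order $2$.
\end{thm*}

Thus $c(1,d)=d-1$, $c(2,2)=4$ and $c(2,3)=c(3,2)=10$. In Section~\ref{singaut} we deduce the main theorem.

\begin{thm*}
If $(N,d)\neq(1,2)$, then $\Scal=\Acal$ in every characteristic.
\end{thm*}

The statement would be false with $\Aut(\phi)(k)$ in place of $\Aut(\phi)$; see Example~\ref{infinitesimal}. The proof in \cite{MSW} uses the classification of finite subgroups of $\PGL_2$, Luna's slice theorem and the Chevalley--Shephard--Todd theorem, and these tools do not apply in our generality. We argue in three steps.
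\begin{enumerate}
\item A symmetry of $\phi$, finite or infinitesimal, acts on the space $Q$ of forms of degree $d$ modulo $F_0,\dots,F_N$. We bound its eigenspaces on $Q$.
\item This bound controls the number of moduli of maps with that symmetry, and so gives $c(N,d)$.
\item When $c(N,d)\geq2$, the conjugacy relation is a normal variety over the smooth locus of $\MdN$. This forces the action to be free there.
\end{enumerate}

Sections~\ref{charzero} and~\ref{charp} concern the nature of the singularities. As far as we know, the next theorem is new for $N=1$ as well.

\begin{thm*}
\
\begin{enumerate}
\item Let $p=0$. Then $\MdN$ has canonical singularities, and they are terminal if and only if $(N,d)\neq(1,3)$.
\item Let $p>0$. If $N=1$, assume that $d\geq4$ and $d\neq p$. Then $\MdN$ is Cohen--Macaulay if and only if $p\nmid d(d-1)(N+1)!$.
\end{enumerate}
\end{thm*}

In Section~\ref{picard} we follow the plan of \cite{MSW} and compute divisor classes on the locus where the action is free. We write $\Mcal^s$ and $\Mcal^{ss}$ for the quotients of the stable and semistable loci of $\PP(W)$.

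\begin{thm*}
Let $(N,d)\neq(1,2)$. In every characteristic,
\begin{enumerate}
\item $\Cl(\MdN)$ is cyclic of order $d^N\gcd(N+1,d-1)$.
\item $\Pic(\MdN)=0$.
\item The canonical class has Cartier index $d^N/\gcd(d^N,D)$, and $\MdN$ is never Gorenstein.
\item The Picard and class groups of $\Mcal^s$ and $\Mcal^{ss}$ are infinite cyclic.
\end{enumerate}
\end{thm*}

\section{Codimension of the automorphism locus}\label{codim}

From now on we abbreviate $X=\End_d^N$, $G=\PGL_n$ and $\Mcal=\MdN$. We let $\Xt=W-V(\Res)$ be the space of lifts. The fibers of $\Xt\to\Mcal$ are the $\GL_n$-orbits, and they have dimension $n^2$.

Every point of $X$ is stable \cite[Theorem 2.2]{Levy}. Hence the morphism
\[
\Psi:G\times X\to X\times X,\qquad (g,\phi)\mapsto(\phi,\phi^g)
\]
is proper \cite[Corollary 2.5]{GIT}. Being affine, it is finite. Its fiber over $(\phi,\phi)$ is $\Aut(\phi)$, so the length of $\Aut(\phi)$ is finite, bounded and upper semicontinuous. In particular $A$ is closed, and therefore so is $\Acal$.

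We bound $\dim\Acal$ one conjugacy class of symmetries at a time. This is the usual method for proving that an action is generically free; see for example \cite{GG}. The work lies in making the bound sharp.

\subsection{Operators on forms}
Let $S=k[x_0,\dots,x_N]$, with graded pieces $S_j$. By an {\it operator} on $S$ we mean either a graded $k$-algebra automorphism or a $k$-derivation of degree $0$. If $T$ is an endomorphism of a finite-dimensional vector space $E$, we put
\[
\sigma(E)=\min_{\theta\in k}\rank(T-\theta).
\]
For a $T$-stable subspace $E'\subset E$ we have $\sigma(E)\geq\sigma(E')+\sigma(E/E')$.

The space $S_d$ is the direct sum of the subspaces $k[x_0,x_1]_j\cdot M$, where $M$ is a monomial of degree $d-j$ in $x_2,\dots,x_N$. We call such a subspace a {\it string of degree $j$}. It has dimension $j+1$, and $\lceil j/2\rceil$ of its monomials are odd in $x_0$. Summing over strings gives
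\begin{equation}\label{strings}
\omega_N(d)=\sum\lceil j/2\rceil,\qquad D-2\omega_N(d)=\#\{\text{strings of even degree}\}.
\end{equation}

\begin{lem}\label{ranklemma}
Let $T$ be an operator with $h=\sigma(S_1)\geq1$. Then for every $d\geq1$,
\[
\sigma(S_d)\geq\omega_N(d)+h-1.
\]
\end{lem}

\begin{proof}
Suppose first that $h=1$. In suitable coordinates $Tx_i=\mu x_i$ for $i\geq1$, and either $Tx_0=\mu'x_0$ with $\mu'\neq\mu$, or $Tx_0=\mu x_0+x_1$. Each string is $T$-stable. By \eqref{strings} it is enough to show that every $T-\theta$ has rank at least $\lceil j/2\rceil$ on a string of degree $j$. Let $e_i=x_0^ix_1^{j-i}M$, for $0\leq i\leq j$, be its monomial basis.

In the diagonal case $e_i$ and $e_{i+1}$ have different eigenvalues, which gives the bound. In the other case $T$ is triangular with constant diagonal, and we may assume that $\theta$ is the diagonal entry. Then $(T-\theta)e_i$ is a non-zero multiple of $i\,e_{i-1}$ plus a combination of $e_0,\dots,e_{i-2}$. The rank is therefore at least the number of $i\in\{1,\dots,j\}$ that are non-zero in $k$, and this number is at least $\lceil j/2\rceil$.

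In general we use induction on $N+d$. The case $d=1$ holds because $\omega_N(1)=1$. Let $d\geq2$ and $h\geq2$, so that $N\geq2$. Choose an eigenvector $z\in S_1$ and consider the exact sequence
\[
0\to zS_{d-1}\to S_d\to(S/z)_d\to0 .
\]
On $zS_{d-1}$ the operator acts as a non-zero multiple, or as a translate by a scalar, of $T|_{S_{d-1}}$. Moreover $\sigma((S/z)_1)\geq h-1\geq1$. By induction,
\[
\sigma(S_d)\geq\bigl(\omega_N(d-1)+h-1\bigr)+\omega_{N-1}(d)=\omega_N(d)+h-1 .
\]
The last equality comes from sorting monomials according to whether $x_N$ divides them.
\end{proof}

\subsection{Maps with a given symmetry}
Put
\[
b=\omega_N(d)-1,\qquad a=q-b .
\]
Then $c(N,d)=a+Nb$ and $\dim\Mcal-c(N,d)=Na+b$. We have $a-b=D-2\omega_N(d)-(N-1)$. For $N\geq2$ there are at least $N$ strings of even degree, namely those with $M=x_2^d,\dots,x_N^d$ and $M=x_2^{d-2}$. Hence
\begin{equation}\label{agtb}
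a>b\qquad\text{when }N\geq2 .
\end{equation}

We regard $F\in W$ as the linear map $S_1\to S_d$ sending $x_i$ to $F_i$. For $F\in\Xt$ this map is injective, since fewer than $n$ forms always have a common zero. We write $L$ for its image and
\[
Q=S_d/L,\qquad \dim Q=q .
\]

An element $g\in\GL_n(k)$ gives the automorphism $T(P)=P\circ g$ of $S$. An element $\xi\in\mathfrak{gl}_n$ gives the derivation $T(P)=\sum_i(\xi x)_i\,\partial P/\partial x_i$. The class of $g$ lies in $\Aut(\phi)(k)$, or the class of $\xi$ lies in the Lie algebra of $\Aut(\phi)$, exactly when
\begin{equation}\label{intertwine}
T\circ F=F\circ T'
\end{equation}
for some scalar $\lambda$. Here $T'=\lambda T|_{S_1}$ with $\lambda\neq0$ in the first case, and $T'=T|_{S_1}+\lambda$ in the second.

\begin{dfn}
A pair $(T,\lambda)$, with $T|_{S_1}$ not scalar, is {\it elementary of order $\ell$} if $\ell$ is prime and one of the following holds.
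\begin{enumerate}
\item $T$ is an automorphism, $T^\ell=1$ and $\lambda^\ell=1$.
\item $T$ is a derivation, $\ell=p$, $T^p=T$ and $\lambda^p=\lambda$.
\item $T$ is a derivation, $\ell=p$, $T^p=0$ and $\lambda=0$.
\end{enumerate}
We let $\Acal(T,\lambda)\subset\Mcal$ be the image of the set of $F\in\Xt$ satisfying \eqref{intertwine}.
\end{dfn}

\begin{lem}\label{finitelymany}
The locus $\Acal$ is the union of finitely many sets $\Acal(T,\lambda)$ with $(T,\lambda)$ elementary.
\end{lem}

\begin{proof}
Let $\phi\in A$. If $\Aut(\phi)(k)\neq1$, choose an element of prime order $\ell$ and a lift $g$ of it with $g^\ell=1$. Otherwise $p>0$, and the Lie algebra of $\Aut(\phi)$ is a non-zero restricted subalgebra of $\mathfrak{gl}_n/k$. As $k$ is algebraically closed, it contains a non-zero element whose $p$-th power is itself or $0$. Adjusting a lift $\xi$ by a scalar, we get $\xi^p=\xi$ or $\xi^p=0$.

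In each case $\lambda$ is an eigenvalue of $g$ or $\xi$ on $W$, so it satisfies the required equation. The prime $\ell$ is bounded, because the length of $\Aut(\phi)$ is. For each $\ell$ there are finitely many elementary pairs up to conjugacy.
\end{proof}

\begin{prop}\label{mainbound}
Let $(T,\lambda)$ be elementary of order $\ell$, and let $h=\sigma(S_1)$. Then
\[
\dim\Acal(T,\lambda)\leq Na+b-(h-1)(a-b).
\]
The inequality is strict if $N\geq2$, $h=1$ and $\ell\geq3$.
\end{prop}

\begin{proof}
We may assume that some $F\in\Xt$ satisfies \eqref{intertwine}. Let $U$ be the space $S_1$, made into a $k[t]$-module by $T'$, and make $S_d$ a $k[t]$-module by $T$. The solutions of \eqref{intertwine} form the vector space $\Hom_{k[t]}(U,S_d)$. The conjugacy class of $T|_{S_1}$ has dimension $n^2-\dim\End_{k[t]}(U)$. So the preimage of $\Acal(T,\lambda)$ in $\Xt$ has dimension at most
\[
n^2-\dim\End_{k[t]}(U)+\dim\Hom_{k[t]}(U,S_d).
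\]
The chosen $F$ gives an exact sequence $0\to U\to S_d\to Q\to0$ of $k[t]$-modules. Applying $\Hom_{k[t]}(U,-)$, we conclude that
\begin{equation}\label{homQ}
\dim\Acal(T,\lambda)\leq\dim\Hom_{k[t]}(U,Q).
\end{equation}

Choose $\theta$ with $\rank(T'-\theta)=h$, and put $J=(T-\theta)S_d$. We claim that
\begin{equation}\label{JL}
\dim(J\cap L)\leq h .
\end{equation}
If $T$ is diagonalizable, then $J\cap L=(T-\theta)L$, which has dimension $h$. Otherwise $T$ is a unipotent automorphism and $\theta=1$, or a nilpotent derivation and $\theta=0$. In both cases $T'=T|_{S_1}$. Let $I$ be the ideal generated by $(T-\theta)S_1$. Then $T$ acts on $S/I$ as the scalar $\theta$, so $J\subset I$. The ideal $I$ defines a linear subspace of $k^n$ of dimension $n-h$, on which the $F_i$ vanish simultaneously only at the origin. Hence the image of $L$ in $S/I$ has dimension at least $n-h$, and \eqref{JL} follows.

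By Lemma~\ref{ranklemma}, $\dim J\geq b+h$. So $T-\theta$ has rank at least $b$ on $Q$, and its kernel $Q_\theta$ on $Q$ has dimension at most $a$.

By the rational canonical form, $U$ is a direct sum of $n-h$ cyclic modules, each having $\theta$ as an eigenvalue. Let $m$ of them have dimension greater than $1$, so that $1\leq m\leq h$. A homomorphism from a cyclic module is determined by the image of a generator, and for a summand of dimension $1$ this image lies in $Q_\theta$. Therefore
\begin{align*}
\dim\Hom_{k[t]}(U,Q)&\leq(n-h-m)\dim Q_\theta+mq\\
&\leq(n-h)a+mb\;\leq\;(n-h)a+hb .
\end{align*}
With \eqref{homQ}, this is the stated inequality.

Finally, let $N\geq2$, $h=1$ and $\ell\geq3$. There is a string of degree $2$, and we revisit the proof of Lemma~\ref{ranklemma} on it. In the diagonal case its three eigenvalues are distinct. In the other case $p=\ell$, so $1$ and $2$ are non-zero in $k$. Either way $T-\theta$ has rank at least $2$ on this string. Thus $\dim J\geq b+2$ and $\dim Q_\theta<a$. Since $n-h-m=N-1>0$, the inequality is strict.
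\end{proof}

\subsection{The full automorphism locus}
Let $s\in\GL_n$ interchange $x_0$ and $x_1$. It is a reflection if $p\neq2$ and a transvection if $p=2$. Let $\Acal_s\subset\Mcal$ be the image of $\{F\in\Xt\mid F^s=F\}$.

\begin{thm}\label{codimthm}
The loci $A\subset X$ and $\Acal\subset\Mcal$ are closed of codimension $c(N,d)$. The closure of $\Acal_s$ is a component of $\Acal$ of largest dimension. If $N\geq2$ and $p\neq2$, it is the only one.
\end{thm}

\begin{proof}
If $N=1$, then $h=1$ for every elementary pair. If $N\geq2$, then \eqref{agtb} holds. So Lemma~\ref{finitelymany} and Proposition~\ref{mainbound} give $\dim\Acal\leq Na+b$.

The equation $F^s=F$ says that $F_1=F_0\circ s$ and that $F_2,\dots,F_N$ are symmetric in $x_0,x_1$. The symmetric forms have codimension $\lceil j/2\rceil$ in a string of degree $j$. So the solutions form a vector space of dimension $D+(N-1)(D-\omega_N(d))$. This space meets $\Xt$, as it contains $(x_0^d,\dots,x_N^d)$, and hence $\Acal_s$ is non-empty and irreducible.

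The conjugacy class of $s$ has dimension $2N$, and a given $F\in\Xt$ is fixed by only finitely many elements of $\GL_n(k)$. Counting pairs $(s',F)$ with $s'$ conjugate to $s$ and $F^{s'}=F$, we find
\[
\dim\Acal_s=D+(N-1)(D-\omega_N(d))+2N-n^2=Na+b .
\]
This gives the codimension of $\Acal$. That of $A$ is the same, because all fibers of $\pi$ have dimension $\dim G$.

Now let $N\geq2$ and $p\neq2$, and suppose that $\dim\Acal(T,\lambda)=Na+b$. By Proposition~\ref{mainbound} we have $h=1$ and $\ell=2$. After conjugating and changing the lift, $T$ comes from $\diag(-1,1,\dots,1)$ and $\lambda=\pm1$. If $\lambda=-1$, then $x_0$ divides $F_1,\dots,F_N$, and any solution of $x_0=F_0=0$ is a common zero of the $F_i$. So $\lambda=1$ and $\Acal(T,\lambda)=\Acal_s$.
\end{proof}

\begin{rem}\label{sizes}
The number $q$ counts the monomials of degree $d$ that are not pure powers. It equals $d-1$ for $N=1$. For $N\geq2$ it is at least $d+1$, with equality only when $(N,d)=(2,2)$. Since $c(N,d)\geq q$, we have $c(N,d)\geq2$ unless $(N,d)=(1,2)$, and $c(N,d)\geq3$ unless $(N,d)$ is $(1,2)$ or $(1,3)$.
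\end{rem}

\section{Singular locus equals automorphism locus}\label{singaut}

Let $X_*=X-A$ and $\Mcal_*=\Mcal-\Acal$. We first treat these open sets, and then prove a purity statement that allows non-reduced stabilizers.

\begin{lem}\label{torsor}
The map $X_*\to\Mcal_*$ is a $G$-torsor, and $\Mcal_*$ is smooth.
\end{lem}

\begin{proof}
Over $X_*\times X_*$ the finite morphism $\Psi$ has fibers of length at most $1$, so it is a closed immersion. Thus the action on $X_*$ is free. A geometric quotient by a free action is a torsor \cite[Proposition 0.9]{GIT}. Regularity descends along the faithfully flat map $X_*\to\Mcal_*$.
\end{proof}

\begin{thm}\label{mainthm}
If $(N,d)\neq(1,2)$, then $[\phi]$ is a smooth point of $\MdN$ if and only if the group scheme $\Aut(\phi)$ is trivial.
\end{thm}

\begin{proof}
One direction is Lemma~\ref{torsor}. For the other, let $\Mcal'$ be the smooth locus of $\Mcal$, let $X'=\pi^{-1}(\Mcal')$, and form the scheme
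\[
E=X'\times_{\Mcal'}X' .
\]
Since the quotient is geometric, $\Psi$ induces a finite surjection $G\times X'\to E$. So $E$ is irreducible, of dimension $\dim G+\dim X=2\dim X-\dim\Mcal$.

The diagonal of the smooth variety $\Mcal'$ is locally defined by $\dim\Mcal$ equations. Hence so is $E$ inside the smooth variety $X'\times X'$. It follows that $E$ is a local complete intersection, and in particular Cohen--Macaulay.

By Lemma~\ref{torsor}, the map $G\times X'\to E$ is an isomorphism over $\Mcal_*$, so $E$ is smooth there. The rest of $E$ is the image of $G\times(A\cap X')$, which has codimension at least $c(N,d)\geq2$. By Serre's criterion $E$ is normal. A finite birational morphism onto a normal variety is an isomorphism, so $G\times X'\cong E$. For $\phi\in X'$, the fiber $\Aut(\phi)$ over $(\phi,\phi)$ is therefore a single reduced point.
\end{proof}

\begin{ex}\label{infinitesimal}
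Let $p>0$, $N=1$ and $\phi(z)=z^{p+1}+z=z(z+1)^p$. The only totally ramified point of $\phi$ is $\infty$, so every element of $\Aut(\phi)(k)$ has the form $z\mapsto uz+v$. Comparing the coefficients of $z^{p+1}$ and $z^p$ in $\phi(uz+v)=u\phi(z)+v$ gives $u=1$ and $v=0$. However, $\Aut(\phi)$ contains the group scheme $\mu_p$, acting by $z\mapsto\zeta z$. Thus $[\phi]$ is a singular point of $\Mcal_{p+1}^1$, although no non-trivial M\"obius transformation over $k$ commutes with $\phi$.
\end{ex}

\section{Singularities in characteristic zero}\label{charzero}

In this section $p=0$. Fix an isomorphism between the roots of unity in $k$ and $\QQ/\ZZ$. The eigenvalues of a linear map of finite order then become {\it weights} $w\in\QQ/\ZZ$. We write $\{w\}$ for the representative of $w$ in $[0,1)$, and $\|w\|$ for its distance to $\ZZ$.

\begin{dfn}
The {\it age} of a linear map of finite order is the sum of $\{w\}$ over its weights, counted with multiplicity.
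\end{dfn}

We use the Reid--Tai criterion \cite[Theorem 3.21]{Kol}: if a finite group $\Gamma\subset\GL(\Ncal)$ contains no pseudoreflection, then $\Ncal/\Gamma$ is canonical if and only if every non-identity element has age at least $1$, and terminal if and only if every such element has age greater than $1$.

By Luna's slice theorem \cite{Luna}, $\Mcal$ is \'etale locally isomorphic at $[\phi]$ to $\Ncal/\Aut(\phi)$ at the origin, where $\Ncal$ is the normal space to the orbit of $\phi$. Take a non-identity element of $\Aut(\phi)$ and a lift $F$ of $\phi$. Since $d\geq2$, the element has a lift $g\in\GL_n$ with $F^g=F$, and $g$ has finite order. Then $\Ncal$ is the quotient of $W=\Hom(S_1,S_d)$ by the tangent space to the $\GL_n$-orbit of $F$, which is a copy of $\End(S_1)$. As representations of $\langle g\rangle$ we have $S_d\cong S_1\oplus Q$, and so
\begin{equation}\label{normal}
\Ncal\cong\Hom(S_1,Q).
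\end{equation}

\begin{lem}\label{agelemma}
Let $(N,d)\neq(1,2)$. The age of $g$ on $\Ncal$ is greater than $1$, unless $(N,d)=(1,3)$ and $g$ has order $2$ in $\PGL_2$. In that case the age is $1$.
\end{lem}

\begin{proof}
Diagonalize $g$, and let $w_i$ be the weight of $x_i$. Then $F_i$ also has weight $w_i$. Each monomial $x_i^d$ occurs in some $F_j$, since otherwise a coordinate point would be a common zero. So the set $\{w_0,\dots,w_N\}$ is stable under multiplication by $d$.

{\bf Case $N\geq2$.} Number the variables so that $\delta=\|w_0-w_1\|$ is the largest of the $\|w_i-w_j\|$. It is positive. If $\delta<1/(d+1)$, then $\delta<d\delta<1-\delta$, so $\|dw_0-dw_1\|>\delta$. This is impossible, and hence $\delta\geq1/(d+1)$.

For each weight $\chi$ of $Q$ we have $\{\chi-w_0\}+\{\chi-w_1\}\geq\delta$. By \eqref{normal},
\[
\age(g)\geq\frac{q}{d+1}+\sum_\chi\{\chi-w_2\}.
\]
By Remark~\ref{sizes}, the right side exceeds $1$ unless $(N,d)=(2,2)$ and all three weights of $Q$ equal $w_2$. Suppose this happens, and let $r$ be the multiplicity of $w_2$ in $S_1$. As $w_0\neq w_1$, no weight of $S_1$ has larger multiplicity, so $\sigma(S_1)=3-r$. The multiplicity of $w_2$ in $S_2$ is $3+r$, so $\sigma(S_2)\leq3-r$. This contradicts Lemma~\ref{ranklemma}, because $\omega_2(2)=2$.

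{\bf Case $N=1$.} Here $d\geq3$. Let $m\geq2$ be the order of $\eta=w_0-w_1$, which is the order of $g$ in $\PGL_2$. Since $d\eta\in\{0,\pm\eta\}$, we have $m\leq d+1$. The weights of $W$ form the two progressions
\[
(dw_1-w_i)+j\eta\qquad(0\leq j\leq d),
\]
for $i=0,1$. Both lie in the subgroup generated by $\eta$, so the first $m$ terms of each contribute $(m-1)/2$ to the age on $W$. The age on $\End(S_1)$ is $1$. Hence the age on $\Ncal$ is at least $m-2$, which settles $m\geq4$.

If $m=3$, the last terms of the two progressions have not been counted. They differ by $\eta$, so one of them is non-zero and the age exceeds $1$. If $m=2$, each weight of $Q$ is $w_0$ or $w_1$, and \eqref{normal} shows that the age is $(d-1)/2$.
\end{proof}

\begin{thm}\label{terminal}
In characteristic $0$ the variety $\MdN$ has canonical singularities. They are terminal if and only if $(N,d)\neq(1,3)$.
\end{thm}

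\begin{proof}
The variety $\Mcal_2^1$ is smooth. In all other cases Lemma~\ref{agelemma} shows that $\Aut(\phi)$ acts faithfully on $\Ncal$. It also shows that there are no pseudoreflections, as these have age less than $1$. Now apply the Reid--Tai criterion. For $(N,d)=(1,3)$ an element of age $1$ does occur, namely the automorphism $z\mapsto-z$ of $z^3$.
\end{proof}

\section{Singularities in positive characteristic}\label{charp}

In this section $p>0$.

\begin{dfn}
The prime $p$ is {\it tame} for $(N,d)$ if $p\nmid d(d-1)(N+1)!$, and {\it wild} otherwise.
\end{dfn}

\subsection{Tame primes}
The idea of comparing the size of a Jordan block with the degree appears in Levy's proof of \cite[Lemma 3.2]{Levy}. For $N=1$, tameness of the stabilizers under a hypothesis on the characteristic is proved in \cite[Appendix A]{PS}. The next proposition gives the exact range of primes, as Theorem~\ref{CM} will show.

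\begin{prop}\label{tame}
If $p$ is tame, then every $\Aut(\phi)$ is linearly reductive and $\Mcal$ is Cohen--Macaulay.
\end{prop}

\begin{proof}
A finite group scheme over $k$ is linearly reductive if and only if it contains neither $\ZZ/p\ZZ$ nor $\alpha_p$ \cite[Lemma 2.3]{LMM}. Suppose that $\Aut(\phi)$ contains one of them. As in Lemma~\ref{finitelymany}, there is a nilpotent matrix $\nu\neq0$ such that
\[
F\bigl((1+\nu)x\bigr)=(1+\nu)F(x)\qquad\text{or}\qquad \sum_i(\nu x)_i\,\partial_iF(x)=\nu F(x).
\]
Let $r$ be minimal with $\nu^r=0$, so that $2\leq r\leq n<p$. Choose $y\in k^n$ with $v=\nu^{r-1}y\neq0$, and let $B:k^n\otimes k^n\to k^n$ be the second derivative of $F$ at $v$.

Put $\nu_1=\nu\otimes1$ and $\nu_2=1\otimes\nu$. Differentiating the identity above twice at $v$, and using $\nu v=0$, we get $B\tau=\nu B$. Here $\tau=\nu_1+\nu_2+\nu_1\nu_2$ in the first case and $\tau=\nu_1+\nu_2$ in the second. In both cases $\tau^r\nu_2^{r-2}=r\,\nu_1^{r-1}\nu_2^{r-1}$, because $\nu_1^r=\nu_2^r=0$. Therefore
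\[
rB(v\otimes v)=B\tau^r\nu_2^{r-2}(y\otimes y)=\nu^rB\nu_2^{r-2}(y\otimes y)=0 .
\]
By Euler's identity the left side is $rd(d-1)F(v)$, which is non-zero. This contradiction proves the first assertion.

The smooth stack $[X/G]$ has finite inertia, linearly reductive stabilizers and coarse space $\Mcal$. By \cite[Theorem 3.2]{AOV}, \'etale locally on $\Mcal$ it has the form $[Y/\Gamma]$, where $Y$ is finite over the base and $\Gamma$ is a finite flat linearly reductive group scheme. The scheme $Y$ is finite and flat over a smooth stack, so it is Cohen--Macaulay of pure dimension $\dim\Mcal$. By linear reductivity, the structure sheaf of the base is a direct summand of the maximal Cohen--Macaulay module $\Ocal_Y$. Hence $\Mcal$ is Cohen--Macaulay.
\end{proof}

\subsection{Wild primes}
For a finite group, a non-zero class in $H^1$ bounds the depth of the ring of invariants; see Ellingsrud and Skjelbred \cite{ES}, Fogarty \cite{Fog} and Kemper \cite{Kem}. We adapt this idea so that the stabilizer need not be reduced.

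\begin{lem}\label{notCM}
Suppose that $c(N,d)\geq3$ and that there is a non-zero homomorphism $\chi:\Aut(\phi)(k)\to\FF_p$. Then $\Mcal$ is not Cohen--Macaulay at $[\phi]$.
\end{lem}

\begin{proof}
Choose a smooth locally closed subvariety $\Sigma\subset X$ of codimension $\dim G$ that meets the reduced orbit of $\phi$ transversally at $\phi$. Let $Y$ and $Z$ be the spectra of the henselian local rings of $\Sigma$ at $\phi$ and of $\Mcal$ at $[\phi]$. The map $\Sigma\to\Mcal$ is quasi-finite at $\phi$. Hence $Y$ is finite over $Z$, and is open and closed in $\Sigma\times_\Mcal Z$. The map $Y\to Z$ is surjective, because $Z$ is normal, hence irreducible, and $\dim Y=\dim Z$.

Let $Y_*$ and $Z_*$ be the preimages of $\Mcal_*$. Their complements have codimension at least $3$. Both schemes are regular, so the finite surjection $Y_*\to Z_*$ is flat.

Let $R\to Y\times_ZY$ be the pullback of $\Psi:G\times X\to X\times_\Mcal X$. Thus $R$ is the groupoid of triples $(g,y,y')$ with $y^g=y'$. Over $Z_*$ it equals $Y_*\times_{Z_*}Y_*$, by Lemma~\ref{torsor}. Since $R$ is finite over the henselian scheme $Z$, it is a disjoint union of local schemes $R_\gamma$, indexed by its closed points $\gamma\in\Aut(\phi)(k)$. Near $\gamma$, the scheme $R$ is cut out in $G\times Y$ by $\dim G$ equations, pulled back from those of $\Sigma$. So $\dim R_\gamma\geq\dim Z$, and every $R_\gamma$ has a point over $Z_*$.

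Let $\alpha$ be the function on $R$ with the constant value $\chi(\gamma)$ on $R_\gamma$. It is an additive cocycle. Indeed, the cocycle condition is an equality of locally constant functions on the finite $Z$-scheme $R\times_YR$, and it holds at the closed points because $\chi$ is a homomorphism. By faithfully flat descent, $\alpha$ defines a $\GG_a$-torsor on $Z_*$, that is, a class in $H^1(Z_*,\Ocal)$.

Suppose that $Z$ is Cohen--Macaulay. Then $H^1(Z_*,\Ocal)=H^2_{Z-Z_*}(Z,\Ocal)=0$, so the torsor is trivial. This means that
\[
\alpha(g,y,y')=\beta(y')-\beta(y)\qquad\text{over }Z_*
\]
for some regular function $\beta$ on $Y_*$. As $Y$ is regular, $\beta$ extends to $Y$. The function $\alpha-\beta(y')+\beta(y)$ vanishes at some point of the local scheme $R_\gamma$, and hence at its closed point. Its value there is $\chi(\gamma)$. So $\chi=0$, a contradiction.
\end{proof}

\begin{lem}\label{wildmaps}
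Let $p$ be wild and $(N,d)\neq(1,p)$. Then there is a map $\phi\in X$ with a non-zero homomorphism $\Aut(\phi)(k)\to\FF_p$.
\end{lem}

\begin{proof}
At least one of the following three cases applies.

{\bf Case $p\leq N+1$ and $p\nmid d$.} Let $\tau$ be a $p$-cycle on $\{0,\dots,N\}$, and take $F_i=x_{\tau(i)}^d$. The ramification locus of $\phi$ is the union of the coordinate hyperplanes, and $\phi$ permutes them by a $p$-cycle. Every automorphism of $\phi$ permutes them by an element of the centralizer of this cycle, which is $\ZZ/p\ZZ\times\mathfrak{S}_{n-p}$. Project to the first factor. The automorphism $x\mapsto(x_{\tau(i)})_i$ has non-zero image.

{\bf Case $p\mid d(d-1)$ and $d\neq p$.} Write $d=pe+\epsilon$ with $\epsilon\in\{0,1\}$. Then $e\geq1$ and $e+\epsilon\geq2$. Choose distinct $t_1,\dots,t_e\in k$, and distinct $r_1,\dots,r_e\in k-\{0,1\}$ with non-zero sum. Using the normal form for maps that commute with $z+1$ (see \cite[Section 2]{CHMW}), we set
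\[
f(z)=z+\psi(z^p-z),\qquad\text{where}\quad\frac1{\psi(t)}=\epsilon+\sum_{i=1}^e\frac{r_i}{t-t_i}.
\]
The function $\psi$ has degree $e$, and has $e+\epsilon-1\geq1$ finite poles counted with multiplicity. Counting poles shows that $\deg f=d$.

The finite fixed points of $f$ form the $\FF_p$-cosets $C_i=\{z\mid z^p-z=t_i\}$. The multiplier on $C_i$ is $1-1/r_i\notin\{0,1\}$, and the multiplier at $\infty$ is $\epsilon$. So an automorphism of $f$ has the form $z\mapsto uz+v$ and preserves every $C_i$. In particular $u\in\FF_p^\times$. If $\epsilon=1$, then $f(z)-z$ takes the value $1$ at $\infty$, and this forces $u=1$. If $e\geq2$, then the induced map $t\mapsto ut+v^p-v$ fixes $t_1$ and $t_2$, and again $u=1$. Hence $\Aut(f)(k)$ is the group of translations by $\FF_p$. Also, $f$ has no totally invariant point, since its finite fixed points are unramified and it has a finite pole.

Let $(F_0,F_1)$ be a lift of $f$ in the variables $x_0,x_1$, and put $F_i=x_i^d$ for $i\geq2$. Let $\Lambda$ be the line $x_2=\dots=x_N=0$. Consider the linear forms $l$ with $l\circ F\in k\,l^d$. They include $x_2,\dots,x_N$. They all vanish on $\Lambda$, for otherwise the zero of $l|_\Lambda$ would be totally invariant under $f$. So $\Lambda$ is their common zero locus, and every automorphism of $\phi$ preserves it.

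Restriction to $\Lambda$ gives a homomorphism $\Aut(\phi)(k)\to\Aut(f)(k)=\FF_p$. It is onto, because the unipotent lift of $z+1$ commutes with $(F_0,F_1)$ and can be extended by the identity on the other coordinates.

{\bf Case $d=p$ and $N\geq2$.} Take
\[
F=\bigl(x_0^p+\Phi,\;x_1^p,\dots,x_N^p\bigr),
\]
where $\Phi\in k[x_1,\dots,x_N]_p$ is not a $p$-th power. Let $g$ be a lift of an automorphism with $F^g=F$. The linear forms $l$ for which $l\circ F$ is a $p$-th power are those in $U_0=\langle x_1,\dots,x_N\rangle$. So $g$ preserves $U_0$, and the last $N$ coordinates of $F\circ g=g\circ F$ show that its restriction $\bar g$ lies in $\GL_N(\FF_p)$. Write $x_0\circ g=\mu x_0+l$ with $l\in U_0$. The first coordinate gives $\Phi\circ\bar g=\mu\Phi$ in the space $P$ of forms of degree $p$ in $x_1,\dots,x_N$ modulo $p$-th powers.

Suppose that $(N,p)\neq(2,2)$. Then $P$ has a basis of at least two monomials, so $\PGL_N(k)$ acts non-trivially on $\PP(P)$. This group is simple, so it acts faithfully. We can therefore choose $\Phi$ so that its class is fixed by no non-identity element of the finite group $\PGL_N(\FF_p)$. Then $\bar g$ is a scalar $\kappa\in\FF_p^\times$, and $\mu=\kappa^p=\kappa$. Thus every automorphism of $\phi$ is represented by $x_0\mapsto x_0+l$ with the other coordinates fixed. So $\Aut(\phi)(k)$ is an elementary abelian $p$-group. It is non-trivial, since it contains $x_0\mapsto x_0+x_1$.

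If $(N,p)=(2,2)$, take $\Phi=x_1x_2$. The sign of $\bar g\in\GL_2(\FF_2)\cong\mathfrak{S}_3$ gives a homomorphism to $\FF_2$. It is non-zero on the automorphism that interchanges $x_1$ and $x_2$.
\end{proof}

\begin{thm}\label{CM}
All the group schemes $\Aut(\phi)$, for $\phi\in\End_d^N$, are linearly reductive if and only if $p\nmid d(d-1)(N+1)!$. If $N\geq2$, or if $N=1$, $d\geq4$ and $d\neq p$, then this condition is also equivalent to $\MdN$ being Cohen--Macaulay.
\end{thm}

\begin{proof}
Tame primes are covered by Proposition~\ref{tame}. Let $p$ be wild. Lemma~\ref{wildmaps} gives a map with an automorphism of order $p$, except when $(N,d)=(1,p)$, where $z^p$ commutes with $z+1$. This proves the first assertion. Under the hypotheses of the second we have $c(N,d)\geq3$, so Lemmas~\ref{notCM} and~\ref{wildmaps} show that $\Mcal$ is not Cohen--Macaulay.
\end{proof}

\begin{rem}
We have not decided whether $\Mcal_p^1$ is Cohen--Macaulay in characteristic $p\geq3$, or whether $\Mcal_3^1$ is in characteristic $2$.
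\end{rem}

\section{The Picard and class groups of \texorpdfstring{$\MdN$}{the moduli space} and its completions}\label{picard}

In this section the characteristic is arbitrary and $(N,d)\neq(1,2)$. Since $\Acal$ has codimension at least $2$ and $\Mcal_*$ is smooth, we have $\Cl(\Mcal)=\Pic(\Mcal_*)$.

Let $\Xt_*\subset\Xt$ be the preimage of $\Mcal_*$. A scalar matrix $t$ acts on $W$ by $t^{d-1}$. By Lemma~\ref{torsor}, it follows that $\Xt_*\to\Mcal_*$ is a torsor under the connected reductive group
\[
H=\GL_n/\mu_{d-1}.
\]
The characters of $H$ are the powers $\det^j$ with $d-1\mid nj$. For such $j$, let $\Lcal_j$ be the line bundle on $\Mcal_*$ whose sections are the functions $P$ with $P(F^g)=\det(g)^jP(F)$.

\begin{prop}\label{classgroup}
The map $j\mapsto\Lcal_j$ induces an isomorphism
\[
\frac{d-1}{\gcd(n,d-1)}\,\ZZ\Big/d^N(d-1)\ZZ\;\cong\;\Cl(\MdN).
\]
In particular $\Cl(\MdN)$ is cyclic of order $d^N\gcd(N+1,d-1)$.
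\end{prop}

\begin{proof}
The torsor gives an exact sequence \cite[Proposition 6.10]{San}
\[
\Ocal(\Xt_*)^\times/k^\times\to\Hom(H,\GG_m)\to\Pic(\Mcal_*)\to\Pic(\Xt_*),
\]
in which the first map sends a unit to the character by which it transforms. The last group vanishes, because $\Xt_*$ is open in a vector space. The only divisor of $W$ in the complement of $\Xt_*$ is $V(\Res)$, so the first group is generated by $\Res$. Now use \eqref{resweight}.
\end{proof}

\begin{thm}\label{pictrivial}
The group $\Pic(\MdN)$ is trivial.
\end{thm}

\begin{proof}
As $\Mcal$ is normal, $\Pic(\Mcal)$ is a subgroup of $\Cl(\Mcal)$. Suppose that $\Lcal_j$ extends to a line bundle on $\Mcal$, and let $F\in\Xt$. A generator of this bundle near the image of $F$ gives a function $P$ with $P^g=\det(g)^jP$. On an invariant neighborhood of $F$, this function is a unit outside a set of codimension at least $2$, so it is a unit at $F$. Hence $\det^j$ is trivial on the scheme-theoretic stabilizer of $F$ in $\GL_n$. We apply this to two maps.

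The tuple $(x_0^d,\dots,x_N^d)$ is fixed by the group scheme $\mu_{d-1}$, embedded as $\diag(\zeta,1,\dots,1)$. Therefore $d-1\mid j$.

Next, take
\[
F_0=x_0x_N^{d-1},\qquad F_i=x_{i-1}^d+x_ix_N^{d-1}\quad(1\leq i\leq N).
\]
At a common zero with $x_N=0$, all the coordinates vanish. If $x_N\neq0$, we find successively $x_0=0,\dots,x_N=0$, which is absurd. So $F\in\Xt$. This tuple is fixed by the group scheme $\mu_{d^N}$, embedded as $\diag(\zeta,\zeta^d,\dots,\zeta^{d^N})$. The determinant is $\zeta^{1+d+\dots+d^N}$, and the exponent is prime to $d$. Therefore $d^N\mid j$.

Thus $d^N(d-1)\mid j$, and $\Lcal_j$ is trivial by Proposition~\ref{classgroup}.
\end{proof}

\begin{cor}
The canonical class of $\MdN$ has Cartier index $d^N/\gcd(d^N,D)$. This index is greater than $1$, so $\MdN$ is not Gorenstein.
\end{cor}

\begin{proof}
The adjoint representation of $H$ has trivial determinant. So the canonical bundle of $\Mcal_*$ pulls back, equivariantly, to that of $\Xt_*$. The latter is trivialized by the volume form of $W$. Testing on scalar matrices shows that this form transforms by $\det^{(d-1)D}$. Hence the canonical class is $\Lcal_{-(d-1)D}$, which has order $d^N/\gcd(d^N,D)$. By Theorem~\ref{pictrivial}, the order equals the Cartier index.

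It remains to check that $D/d^N$ is not an integer. For $N=1$ it is $(d+1)/d$. For $(N,d)=(2,2),(2,3),(3,2)$ it is $6/4$, $10/9$, $10/8$. It is less than $1$ at $(4,2)$, at $(3,3)$, and at $(2,d)$ for $d\geq4$. Passing from $N-1$ to $N\geq2$ multiplies it by $(N+d)/(Nd)\leq1$, which covers the other cases.
\end{proof}

We finish with the completions. Their class groups come from a standard argument about graded factorial rings.

\begin{prop}
The groups $\Cl(\Mcal^{ss})$, $\Cl(\Mcal^s)$, $\Pic(\Mcal^{ss})$ and $\Pic(\Mcal^s)$ are infinite cyclic.
\end{prop}

\begin{proof}
We have $\Mcal^{ss}=\Proj C$ with $C=k[W]^{\SL_n}$. This ring is factorial, because $\SL_n$ is connected and has no non-trivial characters. So the prime divisors of $\Mcal^{ss}$ are the loci $V(P)$ for homogeneous prime elements $P\in C$. On the function field of $\Mcal^{ss}$, the $P$-adic valuation is a positive integer multiple $e_P$ of the order of vanishing along $V(P)$.

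Consider the non-zero homomorphism
\[
\sum m_PV(P)\mapsto\sum m_Pe_P\deg P .
\]
It kills principal divisors. Conversely, a divisor in its kernel is the divisor of the degree $0$ fraction $\prod P^{m_Pe_P}$. Hence $\Cl(\Mcal^{ss})\cong\ZZ$.

The complement of $\Mcal$ in $\Mcal^{ss}$ is the prime divisor $V(\Res)$. It meets $\Mcal^s$, since the stable locus is strictly larger than $X$ \cite[Proposition 2.4]{Levy}. So $\Mcal^{ss}-\Mcal^s$ has codimension at least $2$, and $\Cl(\Mcal^s)=\Cl(\Mcal^{ss})$. Both Picard groups are subgroups of this group, and both contain the class of an ample line bundle on $\Mcal^{ss}$.
\end{proof}

\end{document}
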